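\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZR}{\operatorname{ZR}}

\begin{document}
\baselineskip=13pt

\title{Valued fields, hypersurfaces and Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Decaup and Rond that the valuations of a countable function field in at least two variables form an ultrametric Cantor set for the Patch topology. Two changes of variables reduce the theorem to the fact that a polynomial ring in at least two variables over a field has no principal maximal ideal. The only algebraic results we quote are Gauss's lemma and Chevalley's extension theorem. Finite generation plays no role, so the same proof gives Spirito's generalization to arbitrary field extensions.
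\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note explains, by elementary means, why a space of valuations has no isolated point as soon as the transcendence degree is at least 2. For a field extension $\k\subset\K$, write $\ZR(\K/\k)$ for the set of valuations of $\K$ that are trivial on $\k$. Our target is the last theorem of Decaup and Rond \cite{DR}, announced in their abstract: if $\k$ is finite or countable and $\K$ is finitely generated over $\k$, of transcendence degree at least 2, then $\ZR(\K/\k)$ is an ultrametric Cantor set for the Patch topology. Their Conjecture B asks for the same conclusion when $\K$ is countable but not necessarily finitely generated.

\medskip

Compactness of spaces of valuations goes back to Zariski (see \cite{Za} and \cite{ZS}), and metrizability comes from countability. So the substance of the theorem is the absence of isolated points. Decaup and Rond obtain it on a normal affine model of $\K$. They use the finiteness of normalization, the dimension theory of affine domains, and the fact that a Noetherian valuation ring has dimension at most one. This yields a normal local ring and an element $y$ such that neither $y$ nor $y^{-1}$ lies in it. They then show that each of $y$, $y^{-1}$ can be given a positive value.

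\medskip

Other approaches are known. For function fields, Kuhlmann \cite{Ku} had proved with the model theory of valued fields that the prime divisors are dense, and that so are the zero-dimensional places. These two sets are disjoint in transcendence degree at least 2, which rules out isolated points. Becker, Kuhlmann and Kuhlmann \cite[Corollary 1.8]{BKK} show, again with model theory, that the nonempty open sets are infinite. Spirito \cite[Section 7]{Sp} removed the finiteness assumption, and thereby proved Conjecture B. His result is part of a general theory of isolated points over a base domain, built on integral closures and on the prime spectra of Noetherian rings. Cantor sets of valuations also appear in earlier work of Olberding \cite{Ol}.

\medskip

Here we first simplify the inequalities that define a neighborhood. One strict inequality $\nu(t)>0$ is enough (Lemma \ref{one}), and the weak inequalities $\nu(x_i)\geq0$ can be imposed on algebraically independent elements (Lemma \ref{indep}). The ring $\k[x_1,\ldots,x_n,t]$ is then defined by a single equation. Setting $t=0$ in that equation exhibits two prime ideals, hence two valuations in the neighborhood (Theorem \ref{main}). No integral closure, chain condition, Krull dimension or model theory is involved, and all extensions are treated at once. In Section \ref{examples} we illustrate the argument and recover from it the density of prime divisors. The results of \cite{DR} on preorders and on the subspace of rational valuations are not considered here.

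\medskip

The statements on Cantor sets and prime divisors are thus known, and our contribution is the proof. Its ingredients have classical origins. Lemma \ref{one} is the usual choice of a chart of a blowing-up. The substitution in Lemma \ref{indep} is the one from Nagata's proof of Noether normalization \cite[\S 14]{Na}, read in terms of valuations. Replacing $t$ by the constant term of its equation is the idea behind Tate's proof of the principal ideal theorem by norms (see \cite[Chapter I, \S 7]{Mu}). As in \cite{DR}, the two valuations are finally supplied by Chevalley's theorem.

\section{The Zariski-Riemann space of valuations}

\subsection{Generalities}
We fix a field extension $\k\subset\K$. A valuation $\nu$ of $\K$ has valuation ring $V_\nu$, with maximal ideal $\m_\nu$, and $\nu(0)=\infty$. Valuations with the same ring are identified. Thus $\ZR(\K/\k)$ is the set of valuation rings of $\K$ containing $\k$. It is nonempty, since it contains $\K$ itself.

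\begin{defi}
For $x\in\K$ put
$$\O(x):=\{\nu\in\ZR(\K/\k)\mid\nu(x)\geq0\},\qquad \U(x):=\{\nu\in\ZR(\K/\k)\mid\nu(x)>0\}.$$
These sets generate the \emph{Patch topology}, the only topology on $\ZR(\K/\k)$ that we use. For $n\geq0$ and $x_1,\ldots,x_n,t\in\K$ put
$$E(x_1,\ldots,x_n;t):=\O(x_1)\cap\cdots\cap\O(x_n)\cap\U(t).$$
Both $\U(0)$ and the empty intersection are the whole space.
\end{defi}

Besides Gauss's lemma and Tychonoff's theorem, we need two textbook results. In the first one, $\K$ need not be the field of fractions of $A$.

\begin{thm}[{Chevalley, \cite[Theorem 3.1.1]{EP}}]\label{chevalley}
Let $A$ be a subring of a field $\K$ and $\p$ a prime ideal of $A$. There is a valuation $\mu$ of $\K$ with $A\subset V_\mu$ and $\m_\mu\cap A=\p$.
\end{thm}

\begin{thm}[{Brouwer, \cite[Corollary 30.4]{Wi}}]\label{brouwer}
A nonempty compact totally disconnected metric space without isolated points is homeomorphic to the Cantor set.
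\end{thm}

\subsection{Compactness and metric}
The next lemma is standard (compare \cite[Chapter VI, Theorem 40]{ZS} and \cite{DR}). We include its proof for completeness.

\begin{lem}\label{compact}
The space $\ZR(\K/\k)$ is compact and totally disconnected. If $\K$ is countable, its topology is given by an ultrametric.
\end{lem}

\begin{proof}
Identify $\nu$ with the indicator function of $V_\nu$ in $\{0,1\}^\K$. For $x\neq0$, the set $\U(x)$ is the complement of $\O(x^{-1})$, so the Patch topology is induced by the product topology. A subset $V$ of $\K$ belongs to $\ZR(\K/\k)$ exactly when, for all $a\in\k$, $x,y\in\K$ and $z\in\K^*$,
$$a\in V,\qquad (x,y\in V\Longrightarrow x-y,\ xy\in V),\qquad (z\in V\text{ or }z^{-1}\in V).$$
Each of these conditions involves finitely many coordinates. Hence $\ZR(\K/\k)$ is closed in the compact totally disconnected space $\{0,1\}^\K$. If $\K=\{z_1,z_2,\ldots\}$, the product topology is given by the ultrametric for which two distinct functions are at distance $1/i$, where $z_i$ is the first element at which they differ.
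\end{proof}

\subsection{A basis of the Patch topology}

\begin{lem}\label{one}
Every neighborhood of $\nu\in\ZR(\K/\k)$ contains a neighborhood of $\nu$ of the form $E(x_1,\ldots,x_n;t)$.
\end{lem}

\begin{proof}
We may assume that the neighborhood is $\bigcap_{i=1}^r\O(a_i)\cap\bigcap_{j=1}^m\U(b_j)$, with all $b_j\neq0$. If $m=0$, it equals $E(a_1,\ldots,a_r;0)$. Otherwise, let $t$ be one of the $b_j$ of least value for $\nu$. Then
$$E(a_1,\ldots,a_r,b_1/t,\ldots,b_m/t;t)$$
contains $\nu$, and each of its elements $\mu$ satisfies $\mu(a_i)\geq0$ and $\mu(b_j)\geq\mu(t)>0$.
\end{proof}

\begin{lem}\label{indep}
If $x_1,\ldots,x_n\in\K$ are algebraically dependent over $\k$, there are $y_1,\ldots,y_{n-1}\in\K$ such that
$$\O(x_1)\cap\cdots\cap\O(x_n)=\O(y_1)\cap\cdots\cap\O(y_{n-1}).$$
\end{lem}

\begin{proof}
Take a nontrivial polynomial relation $\sum_\alpha c_\alpha x_1^{\alpha_1}\cdots x_n^{\alpha_n}=0$, with all $c_\alpha\in\k^*$, and an integer $N$ larger than its degree. Put
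$$y_i:=x_i-x_n^{N^i}\qquad(1\leq i<n).$$
The inclusion $\subset$ is clear. Conversely, let $\mu$ belong to the right-hand side. It is enough to prove that $\mu(x_n)\geq0$. If $\gamma:=\mu(x_n)<0$, then $\mu(x_i)=N^i\gamma$ for $i<n$, so the term of index $\alpha$ in the relation has value
$$(\alpha_n+\alpha_1N+\cdots+\alpha_{n-1}N^{n-1})\,\gamma.$$
By uniqueness of expansions in base $N$, these values are pairwise distinct. So the terms cannot add up to zero, a contradiction.
\end{proof}

\subsection{Cantor sets}

\begin{thm}\label{main}
Let $\k\subset\K$ be any field extension of transcendence degree at least 2. Then:
\begin{itemize}
\item[i)] The space $\ZR(\K/\k)$ has no isolated point.
\item[ii)] If $\K$ is countable, $\ZR(\K/\k)$ is an ultrametric Cantor set. This holds in particular when $\k$ is finite or countable and $\K$ is finitely generated over $\k$.
\end{itemize}
\end{thm}

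\begin{proof}
By Lemma \ref{compact} and Theorem \ref{brouwer}, ii) follows from i). So let $\Omega$ be a neighborhood of a valuation $\nu$. We show that $\Omega$ has at least two elements.

By Lemma \ref{one} we have
$$\nu\in E(x_1,\ldots,x_n;t)\subset\Omega$$
for some $x_i,t\in\K$. Applying Lemma \ref{indep} as long as possible, we make the $x_i$ algebraically independent over $\k$. We may also assume that $n\geq2$: while $n<2$, append an element transcendental over $\k(x_1,\ldots,x_n)$, after inverting it if its value for $\nu$ is negative.

Consider the polynomial ring $R:=\k[x_1,\ldots,x_n]$ and the ring $A:=R[t]\subset\K$. The kernel of the map $R[T]\to A$, $T\mapsto t$, is a principal ideal $(f)$. Indeed, it is zero if $t$ is transcendental over $\k(x_1,\ldots,x_n)$. Otherwise, by Gauss's lemma, it is generated by the minimal polynomial of $t$, rescaled to be primitive in $R[T]$. With $c:=f(0)\in R$, we get
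\begin{equation}\label{section}
A/tA\simeq R[T]/(f,T)\simeq R/cR.
\end{equation}
This ring is nonzero, because $A\subset V_\nu$ and $t\in\m_\nu$. Hence $c$ is not a unit, and it is divisible by an irreducible polynomial $p\in R$ (by any one, if $c=0$).

Being nonconstant, $p$ has a zero $\xi=(\xi_1,\ldots,\xi_n)$ with coordinates in an algebraic closure of $\k$. Let $\q\subset R$ be the prime ideal of polynomials vanishing at $\xi$. It contains $p$, as well as the minimal polynomials $g_1(x_1)$ and $g_2(x_2)$ of $\xi_1$ and $\xi_2$ over $\k$. A common divisor of $g_1(x_1)$ and $g_2(x_2)$ lies in $\k[x_1]\cap\k[x_2]=\k$, so $\q\neq pR$.

Thus $pR$ and $\q$ are distinct prime ideals containing $c$. By \eqref{section}, they correspond to distinct prime ideals $\p_1$, $\p_2$ of $A$ containing $t$. Theorem \ref{chevalley} gives valuations $\mu_1$, $\mu_2$ of $\K$ with $A\subset V_{\mu_j}$ and $\m_{\mu_j}\cap A=\p_j$. They are distinct, and both belong to $E(x_1,\ldots,x_n;t)\subset\Omega$.
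\end{proof}

\section{Examples}\label{examples}

\subsection{Fields of rational functions}

\begin{ex}
The bound on the transcendence degree cannot be lowered. For $\K=\k(x)$, the open set $\U(x)=E(x;x)$ contains only the $x$-adic valuation. Here $n=1$, and the ring \eqref{section} is the field $\k[x]/(x)$.
\end{ex}

\begin{ex}
Let $\K=\k(x,y)$, with $x$ and $y$ algebraically independent. Take $\Omega=\U(x)\cap\U(y)$ and $\nu\in\Omega$ with $\nu(x)\leq\nu(y)$. In the proof above we can use $E(y/x,x;x)$. Then $A=\k[y/x,x]$ is a chart of the blowing-up of the origin, and $A/xA\simeq\k[y/x]$ is the ring of the exceptional line. For $\p_1=(x)$ and $\p_2=(x,y/x)$, we can choose as $\mu_1$ and $\mu_2$ the monomial valuations giving $(x,y)$ the weights $(1,1)$ and $(1,2)$.
\end{ex}

\subsection{Prime divisors}
In the last example $\mu_1$ is a prime divisor. This can always be arranged, which gives the following statement. For finitely generated extensions, it is the density of prime divisors proved in \cite{Ku}.

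\begin{cor}
Assume that $\K$ has finite transcendence degree $d\geq2$ over $\k$. Then the nontrivial valuations whose residue field has transcendence degree $d-1$ over $\k$ are dense in $\ZR(\K/\k)$.
\end{cor}

\begin{proof}
Let $\Omega$ be a nonempty open set. By Theorem \ref{main} it contains a nontrivial valuation $\nu$. Adding a nonzero element of $\m_\nu$ to the $b_j$ in Lemma \ref{one}, we can run the proof of Theorem \ref{main} with $t\neq0$. Appending further elements $x_i$, we can also take $n=d$. Then $\mu_1\in\Omega$ is nontrivial, since $\mu_1(t)>0$. Its residue field contains $A/\p_1\simeq R/pR$, which has transcendence degree $d-1$.

That residue field cannot contain $d$ algebraically independent elements. Otherwise their lifts would form a transcendence basis of $\K$ generating a subfield on which $\mu_1$ is trivial, and $\mu_1$ would be trivial on its algebraic extension $\K$.
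\end{proof}

\begin{thebibliography}{BKK}

\bibitem[BKK]{BKK} E. Becker, F.-V. Kuhlmann, K. Kuhlmann, \emph{Density of composite places in function fields and applications to real holomorphy rings}, arXiv:2002.04376.

\bibitem[DR]{DR} J. Decaup, G. Rond, \emph{Preordered groups and valued fields}, arXiv:1912.03928.

\bibitem[EP]{EP} A. J. Engler, A. Prestel, \emph{Valued Fields}, Springer Monographs in Mathematics, Springer, 2005.

\bibitem[Ku]{Ku} F.-V. Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. \textbf{188} (2004), 399--424.

\bibitem[Mu]{Mu} D. Mumford, \emph{The Red Book of Varieties and Schemes}, Lecture Notes in Mathematics 1358, Springer, 1988.

\bibitem[Na]{Na} M. Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem[Ol]{Ol} B. Olberding, \emph{On the topology of valuation-theoretic representations of integrally closed domains}, arXiv:1710.01774.

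\bibitem[Sp]{Sp} D. Spirito, \emph{Isolated points of the Zariski space}, New York J. Math. \textbf{28} (2022), 800--823.

\bibitem[Wi]{Wi} S. Willard, \emph{General Topology}, Addison-Wesley, 1970.

\bibitem[Za]{Za} O. Zariski, \emph{The compactness of the Riemann manifold of an abstract field of algebraic functions}, Bull. Amer. Math. Soc. \textbf{50} (1944), 683--691.

\bibitem[ZS]{ZS} O. Zariski, P. Samuel, \emph{Commutative Algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
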